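\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\teich}{\mathcal{T}}
\newcommand{\pml}{\mathcal{PML}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Ba}{\mathbf{B}}
\newcommand{\dth}{d_{\mathrm{Th}}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[H\"older exponents and germs of Thurston spheres]{H\"older exponents and germs of the unit spheres of the Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Thurston norm on a tangent space to Teichm\"uller space is known to determine the underlying hyperbolic surface. We prove a sharp quantitative form of this theorem: the best H\"older exponent of a homeomorphism between the unit spheres at $x$ and $y$ which matches their facets is $e^{-\dth(y,x)}$. We also prove a local form: any open piece of the unit cotangent sphere, known only up to a $C^1$ change of coordinates, determines the surface. As an application, local diffeomorphisms of Teichm\"uller space which preserve unparametrised geodesics are mapping classes.
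\end{abstract}

\maketitle

\section{Introduction}

A Finsler metric attaches a convex body to each point of a manifold, and a theorem of Royden type says that on Teichm\"uller space the body remembers the point. For Thurston's metric, such a theorem was proved by Dumas, Lenzhen, Rafi and Tao \cite{DLRT} for the once-punctured torus, and in general by Huang, Ohshika and Papadopoulos \cite[Theorem~1.1]{HOP} and by Pan \cite{P}: two tangent spaces are isometric only if the two hyperbolic surfaces are. We ask what the bodies say when they are \emph{not} isometric, and how much of a body is needed. Our notation is as follows.
\begin{itemize}
\item $S=S_{g,n}$ is orientable, of complexity $\xi=3g-3+n\geq1$. Its Teichm\"uller space $\teich(S)$ of complete finite-area hyperbolic metrics has dimension $N=2\xi$. A \emph{curve} is an essential simple closed curve, up to homotopy.
\item $\dth(x,y)=\sup_\gamma\log(\ell_y(\gamma)/\ell_x(\gamma))$ and $\|v\|_{\mathrm{Th}}=\sup_\gamma d\log\ell_\gamma(v)$, where $\gamma$ ranges over curves.
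\item $\Ba_x$ and $\Sp_x$ are the unit ball and sphere in $T_x\teich(S)$. The dual sphere $\Sp_x^*$ is the image of the embedding $\iota_x\colon\pml(S)\to T^*_x\teich(S)$, $[\lambda]\mapsto d_x\log\ell_\lambda$.
\item The \emph{facets} of $\Sp_x$ are its faces of dimension $N-1$. By Thurston \cite{Th}, they are the sets $F_\gamma(x)=\{v\in\Sp_x\mid d\log\ell_\gamma(v)=1\}$, one for each curve $\gamma$.
\end{itemize}
Here are the main points.\medskip

\noindent\textsc{Germs}: An arbitrarily small piece of $\Sp_x^*$ determines $x$, even after a nonlinear change of coordinates.\medskip

\noindent\textsc{Geodesics}: The unparametrised geodesics of the Thurston metric have no symmetries other than mapping classes, even locally.\medskip

\noindent\textsc{Distance}: The unit spheres at two points determine the Thurston distance between them. This is our main result.

\begin{theorem}[Sharp infinitesimal rigidity]\label{main}
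Let $x,y\in\teich(S)$ and $a=e^{-\dth(y,x)}$.
\begin{enumerate}[(1)]
\item There is a homeomorphism $\Sp_x\to\Sp_y$ which takes $F_\gamma(x)$ onto $F_\gamma(y)$ for every curve $\gamma$ and is $b$-H\"older for every $b<a$.
\item No homeomorphism taking each $F_\gamma(x)$ onto $F_\gamma(y)$ is $b$-H\"older for any $b>a$.
\end{enumerate}
Consequently, if $S$ is not $S_{1,1}$, $S_{0,4}$ or $S_{1,2}$, then
\[
\inf_{\phi}\dth(\phi y,x)=\inf\Big\{\log\tfrac1b\ \Big|\ \begin{array}{l}\text{some $b$-H\"older homeomorphism $\Sp_x\to\Sp_y$}\\ \text{takes facets onto facets}\end{array}\Big\},
\]
where $\phi$ ranges over the extended mapping class group.
\end{theorem}

The left side is the Thurston distance in moduli space, and the right side refers only to two convex bodies. An isometry of tangent spaces gives $b=1$, so the theorem of \cite{HOP,P} is the case of distance zero. For closed $S$, Ohshika and Papadopoulos \cite{OP} recently showed that $\Sp_x$ and $\Sp_y$ are always related by a face-preserving homeomorphism. Theorem~\ref{main} says how regular such a map can be.

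\subsection{Rigidity of germs}
The surfaces $S_{1,1}$ and $S_{0,4}$ cover the same orbifold, with one cusp and three cone points of order two. The resulting identification $\teich(S_{1,1})=\teich(S_{0,4})$ doubles the length of every curve, and so preserves the Thurston norm. We treat these surfaces as a single case, and count corresponding metrics on them as isometric. A point of $\Sp_x$ is \emph{flat} if it lies in the relative interior of a facet.

\begin{theorem}[Rigidity of germs]\label{germ}
Let $x\in\teich(S)$ and $y\in\teich(S')$. Suppose that there is a map $f$ of one of the following two kinds.
\begin{enumerate}[(a)]
\item $f$ is a bi-Lipschitz homeomorphism from an open set $U\subset\Sp_x$, containing an extreme point of $\Ba_x$, onto an open set $U'\subset\Sp_y$, and it takes the flat points of $U$ onto those of $U'$.
\item $f$ is a $C^1$ diffeomorphism between open subsets of $T_x^*\teich(S)$ and $T_y^*\teich(S')$, and it takes a non-empty connected open subset $V$ of $\Sp_x^*$ into $\Sp_y^*$.
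\end{enumerate}
Then $(S,x)$ and $(S',y)$ are isometric. In case (b), $f$ agrees on $V$ with the linear map induced by an isometry.
\end{theorem}

The results of \cite{HOP,P} concern linear maps between whole spheres. Theorem~\ref{germ} recovers them for every $S$. Part (b) fails for bi-Lipschitz maps, since any two convex spheres of the same dimension are related by a radial one. It applies equally to the unit sphere of the earthquake norm, which is a linear image of $\Sp_x^*$ \cite{HOPP}.

\subsection{Geodesic rigidity}
Call a regular $C^1$ path a \emph{geodesic} if its length equals the distance from its initial point to its final point. This does not depend on the parametrisation.

\begin{corollary}[Geodesic rigidity]\label{geod}
Let $f$ be a $C^1$ diffeomorphism between connected open subsets of $\teich(S)$. Suppose that $f$ and $f^{-1}$ take geodesics to geodesics, or that $df$ multiplies the Thurston norm by a positive function on the domain. Then $f$ is the restriction of an extended mapping class.
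\end{corollary}

\subsection{Stretch vectors and faces}
The proofs rest on a two-sided estimate. Up to logarithmic factors, the distance between two stretch vectors is the distance between the complementary triangles of their laminations. Reading lengths from exponentially small features of the sphere along a sequence of Dehn twists is an idea of Gu\'eritaud \cite{G} and \cite{DLRT}, also used in \cite{HOP,P}. Passing from facets to the curve complex follows \cite{P,HOP}. Along the way we describe all faces of $\Ba_x$ (Theorem~\ref{faces}). For closed $S$ this description is due to Bar-Natan, Ohshika and Papadopoulos \cite{BOP}. Our proof is different and allows cusps.

\subsection{Paper outline}
Section~\ref{s:prelim} collects the background. Section~\ref{s:stretch} computes stretch vectors. Section~\ref{s:convex} studies the faces and proves Theorem~\ref{main}. Section~\ref{s:germ} proves Theorem~\ref{germ} and Corollary~\ref{geod}, and ends with what we have not been able to prove.

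\section{Preliminaries on Thurston's metric}\label{s:prelim}

Except in \S\ref{ss:one}, we replace $S_{1,1}$ by $S_{0,4}$. We fix a Euclidean norm $|\cdot|$ on each tangent space. Constants $C$ and $\kappa$ depend on the base points, but not on the laminations. For bounded non-negative quantities we write
\[
A\preceq B\quad\text{if}\quad A\leq C\,B\log^\kappa(2+1/B).
\]
This relation is transitive. It is preserved by taking powers and by multiplying both sides by $t\in[0,1]$. It also holds whenever $A\leq CB\log^\kappa(2+1/A)$.

\subsection{Laminations}
A \emph{chain-recurrent} lamination is a Hausdorff limit of geodesic multicurves. These laminations form a compact set, which includes the supports of measured laminations, and they all lie in one compact part of the surface. Let $\LL$ be the compact set of maximal chain-recurrent laminations. For $\mu$ chain-recurrent, let $\LL_\mu\neq\emptyset$ consist of those containing $\mu$.

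The complementary regions of $\Lambda\in\LL$ are ideal triangles and once-punctured monogons \cite[\S10]{Th}. Adding one leaf in each monogon gives the unique \emph{complete} lamination $\hat\Lambda\supset\Lambda$, that is, one with only triangles in its complement. Call a measured lamination \emph{generic} if it is uniquely ergodic and its support is in $\LL$. Generic laminations are dense in $\pml(S)$, and their supports are dense in $\LL$.

Write $(S,x)=\Gamma\backslash\mathbb H$, and let $\Delta$ be the ideal triangle with vertices $0,1,\infty$. A \emph{frame} of a complete lamination is a coset $\Gamma\mathbf g\in\Gamma\backslash\mathrm{PSL}_2(\mathbb R)$ such that $\mathbf g\Delta$ is a complementary triangle of its lift. Inscribed discs of these triangles are embedded and disjoint. So the $6|\chi(S)|$ frames lie in a fixed compact set and are uniformly separated.

Let $\rho=\rho_x$ be the Hausdorff distance between sets of frames, for a left-invariant metric. When $\rho$ is small, the triangles of the two laminations correspond bijectively. Then $\rho$ is comparable to the largest visual distance between corresponding vertices, seen from the centres. We set $\rho(\Lambda,\Lambda')=\rho(\hat\Lambda,\hat\Lambda')$ on $\LL$. This metric induces the Hausdorff topology.

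We use the following results of Birman and Series \cite{BS}. A geodesic meets a lamination in a set of length zero unless it is a leaf. The lifts of compactly supported simple geodesics which meet a given compact subset of $\mathbb H$ fall into at most $C\log^\kappa(2+1/\delta)$ classes, in each of which the endpoints agree to within $\delta$. In particular,
\begin{equation}\label{eq:cover}
(\LL,\rho)\text{ is covered by at most $C\log^\kappa(2+1/\delta)$ balls of radius $\delta$.}
\end{equation}

\subsection{Stretch maps and facets}
Use coordinates $u+ih$ on $\mathbb H$. The \emph{spike} of $\Delta$ at $\infty$ is $\{0\leq u\leq1,\ h\geq1\}$, and the \emph{depth} of one of its points is $t=\log h$. The other two spikes are its rotations, and the rest of $\Delta$ is the \emph{central region}. For $K>0$, the stretch map of $\Delta$ is the identity on the central region and is $(u,h)\mapsto(u,h^K)$ on each spike. We use these results of Thurston \cite[\S\S4, 5, 8, 10]{Th}; see also \cite{HOP,P}.
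\begin{enumerate}[(T1)]
\item Let $\Lambda$ be a complete lamination which is not an ideal triangulation. The stretch maps of its triangles extend to homeomorphisms $f_K\colon(S,x)\to(S,x_K)$, which are $K$-Lipschitz for $K\geq1$. The path $x_K$ is smooth. Its velocity at $K=1$ is the \emph{stretch vector} $v_\Lambda\in\Sp_x$. For $\Lambda\in\LL$ we write $v_\Lambda=v_\Lambda(x)$ for $v_{\hat\Lambda}$.
\item For a measured lamination $\lambda$, we have $d\log\ell_\lambda(v_\Lambda)=1$ if and only if the support $|\lambda|$ lies in $\Lambda$.
\item There is an $e^{\dth(y,x)}$-Lipschitz map $(S,y)\to(S,x)$ homotopic to the identity.
\item The face of $\Ba_x$ exposed by $\iota_x(\lambda)$ is a facet exactly when $\lambda$ is a curve. The flat points are dense in $\Sp_x$.
\end{enumerate}
We also need the fact that $F_\alpha\cap F_\beta$ has dimension $N-2$ when $\alpha$ and $\beta$ are distinct disjoint curves \cite[\S6]{HOP}. Finally, $|d\ell_c(v)|\leq C\ell_x(c)|v|$ for all closed geodesics $c$, simple or not, by Wolpert's inequality.

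\section{Stretch vectors}\label{s:stretch}

\subsection{The defect of a closed geodesic}
Let $\Lambda$ be complete. For a unit vector based in a spike, let $\vartheta$ be its angle with the vertical. Define a function $s$ on unit vectors by
\[
s=(1+t)\sin^2\vartheta\ \text{ in spikes},\qquad s=1\ \text{ in central regions},\qquad s=0\ \text{ on }\Lambda.
\]
The \emph{defect} of a closed geodesic $c$ is $D_\Lambda(c)=\int_c s\geq0$. In a spike, $f_K$ takes a unit vector to one of length
\begin{equation}\label{eq:speed}
\big(K^2\cos^2\vartheta+h^{2(1-K)}\sin^2\vartheta\big)^{1/2},
\end{equation}
whose derivative at $K=1$ is $1-s$. The next lemma makes quantitative the computation behind (T2), sketched in \cite[\S4]{HOP}.

Cut each spike into \emph{pieces} $\{k\leq t\leq k+1\}$ of depth $k=0,1,\dots$, and count central regions as pieces of depth $0$. Pieces have bounded diameter, and modulo $\Gamma$ there are boundedly many of each depth. Hence
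\begin{equation}\label{eq:count}
\begin{array}{l}\text{a unit segment in $\mathbb H$ lying over a fixed compact set}\\ \text{meets at most $C$ pieces of each depth.}\end{array}
\end{equation}
Along a geodesic in a spike piece of depth $k$, we have $\int|\sin\vartheta|=\int|du|/h\leq e^{-k}$. So for closed geodesics $c$ in a fixed compact set,
\begin{equation}\label{eq:tail}
\int_{c\,\cap\,\{k\leq t\leq k+1\}}|\sin\vartheta|\leq C\ell_x(c)e^{-k}.
\end{equation}

\begin{lemma}\label{defect}
Let $\Lambda,\Lambda'$ be complete, and let $c$ be a closed geodesic in a fixed compact set.
\begin{enumerate}[(i)]
\item If $c$ crosses a leaf of $\Lambda$ at an angle $\theta\leq\pi/2$, then $D_\Lambda(c)\geq\theta^2/C$.
\item If every unit tangent vector of $c$ is within $\delta$ of one of $\Lambda$, then $D_\Lambda(c)\leq C\delta\,\ell_x(c)$.
\item $|D_\Lambda(c)-D_{\Lambda'}(c)|\preceq\rho(\Lambda,\Lambda')$, with constants depending on $c$.
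\end{enumerate}
\end{lemma}

\begin{proof}
Disjoint geodesics passing within $r$ of a point have directions there which differ by $O(r)$. Suppose a point of a spike is within a small distance $r$ of a leaf. Then it is within $r$ of a vertical side. So the vertical direction and the direction of the leaf differ by $O(r)$.

(i) The segment of $c$ of length $\epsilon$ starting at the crossing stays within $2\epsilon\theta$ of the leaf. For a small fixed $\epsilon$, it follows that $s\geq\sin^2(\theta/2)$ almost everywhere on this segment.

(ii) We may take $\delta$ small. In the spikes $|\sin\vartheta|\leq C\delta$, so they contribute at most $C\delta\ell_x(c)\sum(2+k)e^{-k}$ by \eqref{eq:tail}. In a central region, $c$ stays within $O(\delta)$ of a corner. By \eqref{eq:count} these regions contribute $O(\delta\ell_x(c))$.

(iii) Let $I(p,q)$ be the integral of $s$ over the part in $\Delta$ of the geodesic with endpoints $p,q$. It vanishes if $p$ and $q$ lie in one closed arc between consecutive vertices. By symmetry, it remains to compute it for $p<0$ and $q>1$.

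Let $Z=\partial_Kf_K|_{K=1}$. Along a geodesic, $1-s$ is the derivative of the tangential component of $Z$. On both vertical sides of $\Delta$ we have $Z=h\log h\,\partial_h$. We may therefore replace $Z$ by this field on the whole strip $0\leq u\leq1$, and so replace $s$ by $(1+\log h)\sin^2\vartheta$. On our geodesic $h^2=(u-p)(q-u)$, and $\sin^2\vartheta$ times the length element is $2\,du/(q-p)$. Thus
\[
I(p,q)=\frac1{q-p}\int_0^1\big(2+\log(u-p)+\log(q-u)\big)\,du .
\]
This tends to $0$ as $p\to-\infty$. At $p=0$ it equals $-r\log r-(1-r)\log(1-r)$ with $r=1/q$, which is invariant under the reflection of $\Delta$ fixing $0$. Hence $I$ is continuous on $\partial\mathbb H\times\partial\mathbb H$. Moreover,
\[
\partial_pI=\frac{I-\log(1+1/|p|)}{q-p},\qquad 0\leq I\leq\frac{2+2\log(q-p)}{q-p}.
\]
Since $q-p\geq1+|p|$, we get $(1+p^2)|\partial_pI|\leq C(1+|\log|p||)$, and symmetrically for $q$. So in the visual metric, $I$ has modulus of continuity $C\epsilon\log(2+1/\epsilon)$.

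Now $D_\Lambda(c)$ is a sum of values of $I$, one for each complementary triangle in $\mathbb H$, modulo the stabiliser of a lift $\tilde c$. Suppose $\rho=\rho(\Lambda,\Lambda')$ is small and put $T=\log(1/\rho)$. By \eqref{eq:count}, there are $O(T)$ pairs of corresponding triangles such that $\tilde c$ meets one of the two at depth at most $T$. For each such pair, the two terms differ by $O(\rho T)$. By \eqref{eq:tail}, all other terms of both sums add up to $O(Te^{-T})$. The total is $O(\rho T^2)$.
\end{proof}

\subsection{First variation of length}
For $\Lambda\in\LL$ we write $D_\Lambda$ for $D_{\hat\Lambda}$.

\begin{proposition}\label{variation}
For $\Lambda,\Lambda'\in\LL$ and every closed geodesic $c$,
\[
d\ell_c(v_\Lambda)=\ell_x(c)-D_\Lambda(c)\qquad\text{and}\qquad|v_\Lambda-v_{\Lambda'}|\preceq\rho(\Lambda,\Lambda').
\]
\end{proposition}

\begin{proof}
Take any complete lamination as in (T1). The formula is clear if $c$ is a leaf. Otherwise, let $L(K)$ be the total length of the images under $f_K$ of the arcs of $c$ in the triangles. For $|K-1|\leq\frac12$, the $K$-derivative of \eqref{eq:speed} is at most $1+te^{t/2}|\sin\vartheta|$ in absolute value. This is integrable by \eqref{eq:tail}, so $L'(1)=\ell_x(c)-D_\Lambda(c)$.

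For $K\geq1$ the map $f_K$ is Lipschitz, so $\ell_{x_K}(c)\leq L(K)$, with equality at $K=1$. Hence
\begin{equation}\label{eq:oneside}
d\ell_c(v_\Lambda)\leq\ell_x(c)-D_\Lambda(c).
\end{equation}
If the lamination has finitely many leaves, then $c$ meets it in a countable closed set. In that case $L(K)$ is the length of $f_K(c)$ also for $K<1$, and equality holds in \eqref{eq:oneside}.

For $\Lambda\in\LL$, take multicurves converging to $\Lambda$ and complete them to laminations $\Lambda_j$ with finitely many leaves. Their frames converge to those of $\hat\Lambda$, the only completion of $\Lambda$. Let $w$ be a limit point of $v_{\Lambda_j}$. By Lemma~\ref{defect}(iii), $d\ell_c(w)=\ell_x(c)-D_\Lambda(c)$ for all $c$. Then \eqref{eq:oneside} gives $\|v_\Lambda-w\|_{\mathrm{Th}}\leq0$, so $w=v_\Lambda$.

The second statement follows from Lemma~\ref{defect}(iii), applied to finitely many curves whose length differentials span $T_x^*\teich(S)$.
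\end{proof}

\subsection{Change of base point}

\begin{lemma}\label{base}
With $a=e^{-\dth(y,x)}$, we have $\rho_y\leq C\rho_x^a$ on $\LL$.
\end{lemma}

\begin{proof}
We may assume that $\rho_x(\Lambda,\Lambda')$ is small. Lift corresponding triangles so that their centres are at bounded distance from a base point, and let $p\neq p'$ be corresponding vertices.

A vertex which is not a cusp is an endpoint of a side lying in the lamination, so the ray to it stays over a fixed compact set. The ray to a cusp vertex enters a small horoball after a bounded time and stays there. As $p$ and $p'$ are close and distinct, neither is a cusp.

Let $T_x$ and $T_y$ be the times for which the rays to $p$ and $p'$ travel together in the two metrics. The visual distances are comparable to $e^{-T_x}$ and $e^{-T_y}$. The lift of a bi-Lipschitz marking $(S,y)\to(S,x)$ takes the point where the rays separate to within bounded distance of the corresponding point for $x$. Over a compact set, this lift is at bounded distance from that of the $1/a$-Lipschitz map in (T3). Hence $T_x\leq T_y/a+C$.
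\end{proof}

\section{The convex geometry of Thurston metric spheres}\label{s:convex}

For $\mu$ chain-recurrent, put
\[
F_\mu=F_\mu(x)=\conv\{v_\Lambda(x)\mid\Lambda\in\LL_\mu\}.
\]
Every non-zero covector is a positive multiple of some $\iota_x(\lambda)$, whose maximum on $\Ba_x$ is attained at a stretch vector. By Proposition~\ref{variation} the set $\{v_\Lambda\mid\Lambda\in\LL\}$ is compact, so its convex hull is $\Ba_x$. By (T2), $F_{|\lambda|}$ is then the face exposed by $\iota_x(\lambda)$. In particular the notation $F_\gamma$ is consistent, and two facets meet exactly when their curves are disjoint.

\subsection{Extension and separation}
A qualitative form of the next lemma, also proved with train tracks, appears in \cite[\S2]{OP}.

\begin{lemma}[extension]\label{extension}
Let $\Lambda\in\LL$, and let $\mu$ be a chain-recurrent lamination which crosses $\hat\Lambda$ only at angles at most $\theta$. Then $\rho(\Lambda,\LL_\mu)\leq C\theta^2$.
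\end{lemma}

\begin{proof}
We may take $\theta>0$ small. Put $T=\log(1/\theta)-C_0$, with $C_0$ a large constant. Truncate the non-cuspidal spikes of $\hat\Lambda$ at depth $T$, and let $\mathcal N$ be the closed set left after removing the truncated triangles. The horocyclic foliation cuts $\mathcal N$ into ties, of length $O(e^{-T})$ by \eqref{eq:count}. Collapse the ties and delete the branches running to cusps. This gives a train track $\tau$ carrying $\Lambda$, whose complementary regions are trigons and punctured monogons.

\smallskip
\noindent\emph{Multicurves close to $\mu$ or to $\Lambda$ are carried by $\tau$.} They cross $\hat\Lambda$ at angles at most $2\theta$. Consider a geodesic $(p,q)$ through a point $\frac12+ih$ on the axis of $\Delta$, with $\frac{\sqrt3}2\leq h\leq e^T$. We have $(\frac12-p)(q-\frac12)=h^2$, and by symmetry we may assume $q-\frac12\geq h$. If $p>\frac14$, the geodesic crosses the side $(0,1)$ at an angle bounded below. Otherwise it crosses the side $(1,\infty)$ at an angle $\omega$ with
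\[
(Ch^2)^{-1}\leq\tan^2(\omega/2)=\frac{1-p}{q-1}\leq C.
\]
For $C_0$ large, both cases are excluded. So our multicurves meet the three axes of a triangle only at depth greater than $T$. By convexity of the distance to a side, they stay within $O(e^{-T})$ of $\hat\Lambda$, nearly parallel to it. They can therefore be pushed into $\mathcal N$ along the horocycles, transversally to the ties. Being compact, they avoid the deleted branches.

\smallskip
Multicurves close to $\Lambda$ use every branch, so $\tau$ is recurrent. It is transversely recurrent, being nearly geodesic. Hence its positive measures form an open set of measured laminations \cite{PH}.

Let $\Lambda'$ be the support of a generic one. Each complementary region of $\tau$ gives one of $\Lambda'$. A side of the latter is carried by a train path which follows a side of a triangle of $\hat\Lambda$ up to depth $T$ at both ends. Beyond that, the path is a pseudo-orbit of the geodesic flow with errors $O(e^{-T})$. Its endpoint is thus within $O(e^{-T})$ of the vertex as seen from depth $T$, and within $O(e^{-2T})$ as seen from the centre. Therefore $\rho(\Lambda,\Lambda')\leq C\theta^2$.

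Finally, approximate $\mu$ by multicurves carried by $\tau$, and these by generic positive measures on $\tau$. A suitable Hausdorff limit of their supports lies in $\LL_\mu$ and satisfies the same bound.
\end{proof}

\begin{lemma}[separation]\label{separation}
Let $\mu$ be chain-recurrent and $\Lambda\in\LL$. Let $t>0$, $t'\geq0$ and $t+t'\leq1$. If $v\in tv_\Lambda+t'\Ba_x$ and $w\in(t+t')F_\mu$, then
\[
t\,\rho(\Lambda,\LL_\mu)\preceq|v-w|.
\]
\end{lemma}

\begin{proof}
Let $\theta$ be the largest angle at which $\mu$ crosses $\hat\Lambda$, and let $z_0$ be a unit vector tangent to $\mu$ at such a crossing. If there is no crossing, then $\mu\subset\Lambda$ and we are done. By Lemma~\ref{extension}, it suffices to show $t\theta^2\preceq|v-w|$. Put $\delta=\epsilon(t\theta^2)^2$, with $\epsilon$ a small constant.

We first find a short closed geodesic near $\mu$. Let $\varphi$ be the geodesic flow. By \cite{BS}, we can add to $z_0$ at most $C\log^\kappa(1/\delta)$ unit vectors $z_i$ tangent to $\mu$, so that every unit vector tangent to $\mu$ is within $\delta$ of some $\varphi_r z_i$ with $|r|\leq\frac14$. Draw an arrow from $z_i$ to $z_j$ if $\varphi_rz_i$ is within $C\delta$ of $z_j$ for some $r\in[\frac12,\frac52]$. A multicurve very close to $\mu$ has a component passing near $z_0$, and this gives a cycle of arrows through $z_0$. A shortest such cycle repeats no vertex. The Anosov closing lemma turns it into a closed geodesic $c$ with $\ell_x(c)\leq C\log^\kappa(1/\delta)$. All tangent vectors of $c$ are within $C\delta$ of those of $\mu$, and one is within $C\delta$ of $z_0$.

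Thus $c$ crosses $\hat\Lambda$ at an angle at least $\theta/2$. By Proposition~\ref{variation} and Lemma~\ref{defect}(i),(ii),
\[
(t+t')\ell_x(c)-d\ell_c(v)\geq t\theta^2/C,\qquad(t+t')\ell_x(c)-d\ell_c(w)\leq C\delta\ell_x(c).
\]
For $\epsilon$ small, the second bound is at most half of the first. Hence $t\theta^2\leq C\ell_x(c)|v-w|$, as required.
\end{proof}

Taking $t=1$ and $\mu=\Lambda'$ gives $\rho(\Lambda,\Lambda')\preceq|v_\Lambda-v_{\Lambda'}|$, the converse of the estimate in Proposition~\ref{variation}.

\subsection{Faces}

\begin{theorem}[faces]\label{faces}
The non-empty proper faces of $\Ba_x$ are exactly the sets $F_\mu$ with $\mu$ chain-recurrent, and $v_\Lambda\in F_\mu$ if and only if $\Lambda\in\LL_\mu$. In particular, the extreme points are the vectors $v_\Lambda$ with $\Lambda\in\LL$.
\end{theorem}

\begin{proof}
Suppose a point of $F_\mu$ is a convex combination of stretch vectors in which $v_\Lambda$ has positive weight. Lemma~\ref{separation}, with $v=w$, gives $\Lambda\in\LL_\mu$. So $F_\mu$ is a face, and it contains only the stated stretch vectors.

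Conversely, let $v$ be in the relative interior of a proper face $F$ of dimension $k$. By Asplund's theorem \cite[Theorem~2.1.7]{Sch}, $v$ is a limit of points on exposed faces $F_{|\lambda_j|}$ of dimension at most $k$. Pass to a subsequence with $|\lambda_j|\to\mu$. Limits of members of $\LL_{|\lambda_j|}$ lie in $\LL_\mu$, so $v\in F_\mu$ and hence $F\subset F_\mu$.

If $\Lambda\in\LL_\mu$, then $|\lambda_j|$ crosses $\hat\Lambda$ at angles tending to $0$. By Lemma~\ref{extension}, $v_\Lambda$ is a limit of points of $F_{|\lambda_j|}$. Therefore $\dim F_\mu\leq k$, and $F=F_\mu$.
\end{proof}

\subsection{Length extraction}

\begin{proposition}[length extraction]\label{extraction}
Let $\beta$ and $\gamma$ be intersecting curves, and let $Q$ be a multicurve, possibly empty, disjoint from both. Let $\tw$ be the Dehn twist about $\gamma$, in either direction, and put $\beta_m=\tw^m\beta$. Then
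\[
\ell_x(\gamma)=\lim_{m\to\infty}-\frac1m\log\dist\big(F_{Q\cup\gamma}(x),F_{Q\cup\beta_m}(x)\big).
\]
\end{proposition}

\begin{proof}
Put $\ell=\ell_x(\gamma)$. Let $R$ be a component of the complement of the lifts of $\gamma$ in $\mathbb H$, and let $\tw_R$ be the lift of $\tw$ which is the identity on $R$. It fixes the ideal points of $R$. Let $p$ be an ideal point cut off from $R$ by a boundary geodesic $\tilde\gamma$, and let $R'$ be the component on the other side of $\tilde\gamma$. Then $\tw_R=\mathbf g\circ\tw_{R'}$, where $\mathbf g$ translates along $\tilde\gamma$ by $\ell$ and commutes with $\tw_{R'}$. The points $\tw_{R'}^mp$ stay in a compact subset of the open arc cut off by $\tilde\gamma$. Hence the distance from $\tw_R^mp$ to the attracting endpoint of $\tilde\gamma$ is comparable to $e^{-m\ell}$.

Apply this to a lift of $\beta$ crossing $\tilde\gamma$. Its other endpoint stays away from the endpoints of $\tilde\gamma$. So $\beta_m$ crosses $\gamma$ at an angle comparable to $e^{-m\ell/2}$. For $v\in F_\gamma$ and $w\in F_{\beta_m}$, Proposition~\ref{variation} and Lemma~\ref{defect}(i) give $d\ell_{\beta_m}(w-v)\geq e^{-m\ell}/C$. As $\ell_x(\beta_m)=O(m)$, the distance in the statement is at least $e^{-m\ell}/(Cm)$.

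For the upper bound, take $\Lambda\in\LL_{Q\cup\beta}$ and put $\Lambda_m=\tw^m\Lambda$. Since $\gamma$ crosses $\Lambda$, no vertex of a lifted triangle of $\hat\Lambda$ is an endpoint of a lift of $\gamma$. For each such triangle, choose $R$ so that no boundary geodesic of $R$ cuts off two of its vertices; this is a median in the dual tree. Under $\tw_R^m$ the three vertices converge at rate $e^{-m\ell}$ to three distinct points. So $\Lambda_m$ converges to some $\Lambda_\infty\in\LL$, with $\rho(\Lambda_m,\Lambda_\infty)\leq Ce^{-m\ell}$. The limit contains $Q\cup\gamma$. By Proposition~\ref{variation}, the distance is $\preceq e^{-m\ell}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\emph{Part (2).} Suppose a $b$-H\"older map takes each $F_\gamma(x)$ onto $F_\gamma(y)$. Proposition~\ref{extraction}, with $Q=\emptyset$, gives $\ell_y(\gamma)\geq b\,\ell_x(\gamma)$ for every $\gamma$. This says that $b\leq a$.

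\medskip
\emph{Part (1).} Let $\mathcal A$ be the family of sets $\LL_\mu$. By Theorem~\ref{faces}, it indexes the faces $F_A(z)$ of $\Sp_z$, with the same inclusions for every $z\in\teich(S)$. We shall match barycentric subdivisions of $\Sp_x$ and $\Sp_y$. The barycentres must vary regularly with the face, and must also lie deep inside it.

\smallskip
\noindent\textbf{Step 1: barycentres.} For $k\geq0$, a \emph{cluster of level $k$} is a class of the equivalence relation on $\LL$ generated by $\rho_x\leq2^{-k}$. Clusters are compact and nested. By \eqref{eq:cover}, the number $n_k$ of clusters of level $k$ grows at most polynomially in $k$, and their diameters are $\preceq2^{-k}$. Give each cluster $P$ of level $k$ the weight $\omega_P=6\pi^{-2}(k+1)^{-2}n_k^{-1}$. These weights sum to $1$.

For each $P$, fix an ordering of the clusters of every level in which the one containing $P$, if any, comes first. For $A\in\mathcal A$, choose the first cluster of level $0$ meeting $A$, then its first subcluster of level $1$ meeting $A$, and so on. This defines a point $\pi_P(A)\in A$, which lies in $P$ whenever $A$ meets $P$. Put
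\[
c_A(z)=\sum_P\omega_P\,v_{\pi_P(A)}(z),\qquad z=x,y.
\]
The points $\pi_P(A)$ are dense in $A$, so $c_A(z)$ is in the relative interior of $F_A(z)$.

Let $d(A,A')$ be the Hausdorff distance for $\rho_x$. If $d(A,A')\leq2^{-l}$, then $A$ and $A'$ meet the same clusters of each level up to $l$. So $\pi_P(A)$ and $\pi_P(A')$ lie in one cluster of level $l$, for every $P$. Proposition~\ref{variation} and Lemma~\ref{base} now give
\begin{equation}\label{eq:regular}
|c_A(x)-c_{A'}(x)|\preceq d(A,A'),\qquad|c_A(y)-c_{A'}(y)|\preceq d(A,A')^a.
\end{equation}

Next, let $v\in tc_A(x)+t'\Ba_x$ and $w\in(t+t')F_{A'}(x)$, with $t+t'\leq1$. We claim that
\begin{equation}\label{eq:deep}
t\,r\preceq|v-w|,\qquad\text{where }r=\max_{\Lambda\in A}\rho_x(\Lambda,A').
\end{equation}
Suppose $r>0$. A point where the maximum is attained lies in a cluster $P$ of diameter at most $r/2$ and level $O(\log(2+1/r))$. Then $\rho_x(\pi_P(A),A')\geq r/2$ and $\omega_P^{-1}\leq C\log^\kappa(2+1/r)$. Lemma~\ref{separation}, applied to $\pi_P(A)$ with weight $t\omega_P$, proves the claim.

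\smallskip
\noindent\textbf{Step 2: the map.} For $z=x,y$, every point of $\Sp_z$ can be written uniquely as
\begin{equation}\label{eq:chain}
\sum_{i=0}^pt_i\,c_{A_i}(z),\qquad A_0\supsetneq\dots\supsetneq A_p,\quad t_i>0,
\end{equation}
with $\sum t_i=1$, and here $p<N$. Indeed, $F_{A_0}(z)$ must be the smallest face containing the point. One projects from $c_{A_0}(z)$ to the relative boundary of this face and continues by induction. Replacing $x$ by $y$ in \eqref{eq:chain} defines a bijection $H\colon\Sp_x\to\Sp_y$, which takes each $F_A(x)$ onto $F_A(y)$. Extend $H$ by positive homogeneity.

\smallskip
\noindent\textbf{Step 3: the estimate.} Let $v=\sum t_ic_{A_i}(x)$ and $w=\sum t'_jc_{A'_j}(x)$ be of the form \eqref{eq:chain}, with $\sum t_i=\sum t'_j\leq1$. Put $\epsilon=|v-w|$. We show that
\[
|H(v)-H(w)|\preceq\epsilon^a
\]
by induction on the total number of terms, which is at most $2N$. The case of empty sums is trivial.

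By symmetry, assume $t_0\leq t'_0$. Applying \eqref{eq:deep} to $(v,w)$ and to $(w,v)$ gives $t_0\,d(A_0,A'_0)\preceq\epsilon$. Put
\[
v'=v-t_0c_{A_0}(x),\qquad w'=w-t_0c_{A'_0}(x).
\]
These are again of the form \eqref{eq:chain}, with equal total weights and fewer terms in all. By \eqref{eq:regular}, $|v'-w'|\preceq\epsilon$, so $|H(v')-H(w')|\preceq\epsilon^a$ by induction. Since $t_0\leq t_0^a$, \eqref{eq:regular} also gives
\[
t_0\,|c_{A_0}(y)-c_{A'_0}(y)|\preceq\big(t_0\,d(A_0,A'_0)\big)^a\preceq\epsilon^a.
\]
Adding the two bounds completes the induction. So $H$ is $b$-H\"older for every $b<a$. As a continuous bijection of compact spaces, it is a homeomorphism.

\medskip
\emph{The distance formula.} A homeomorphism taking facets onto facets induces a bijection of curves, because flat points are dense. This bijection preserves disjointness in both directions. Outside the three excluded cases, it is induced by an extended mapping class $\phi$, by the theorem of Ivanov, Korkmaz and Luo \cite{I,K,L}. Composing with $d\phi^{-1}$ gives a homeomorphism $\Sp_x\to\Sp_{\phi^{-1}y}$ which respects the labels. The formula now follows from (1) and (2).\qed

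\section{Rigidity of germs}\label{s:germ}

Assume the hypotheses of Theorem~\ref{germ}. By invariance of domain, $S$ and $S'$ have the same complexity $\xi$, and in case (b) the set $f(V)$ is open in $\Sp_y^*$.

\subsection{Facet correspondences}

\begin{definition}
A \emph{facet correspondence} on an open set $O\subset\pml(S)$ consists of an injection $\sigma$ from the curves in $O$ to the curves of $S'$, and uniformly bi-Lipschitz homeomorphisms $f_\delta\colon F_\delta(x)\to F_{\sigma\delta}(y)$ for curves $\delta\in O$. We require that $f_\delta(F_\delta\cap F_\beta)=F_{\sigma\delta}\cap F_{\sigma\beta}$ whenever $\delta,\beta\in O$ are disjoint. In particular, $\sigma$ takes disjoint curves to disjoint curves.
\end{definition}

\begin{lemma}\label{corr}
The map $f$ induces a facet correspondence on a non-empty open set $O$. In case (b), $O$ may be chosen to contain any given point of $\iota_x^{-1}(V)$, and $f(\iota_x(\delta))=\iota_y(\sigma\delta)$. The map $f^{-1}$ induces a facet correspondence as well.
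\end{lemma}

\begin{proof}
\emph{Case (a).} The set $O=\{\lambda\mid F_{|\lambda|}\subset U\}$ is open, by upper semicontinuity of exposed faces. It is non-empty, because the points $v_{|\lambda|}$ with $\lambda$ generic are dense among the extreme points.

The components of the flat set are the interiors of the facets. If $F_\delta\subset U$, then $f$ maps its interior onto an open subset of the interior of some facet $F_{\sigma\delta}$. This subset is also relatively closed, because $f(F_\delta)$ is compact and $f(\partial F_\delta)$ contains no flat point. So $f(F_\delta)=F_{\sigma\delta}$, and we take $f_\delta=f|_{F_\delta}$. Since $U'$ contains whole facets, it contains extreme points, and the same argument applies to $f^{-1}$.

\smallskip
\emph{Case (b).} Let $O$ be the preimage under $\iota_x$ of a small round ball centred on $V$. For $p=\iota_x(\lambda)$, the normal cone of the dual ball at $p$ is $\mathbb R_{\geq0}F_{|\lambda|}$. The derivative $Df(p)$ carries the tangent cone of $\Sp_x^*$ at $p$ onto that of $\Sp_y^*$ at $f(p)$. Unless these cones are hyperplanes, their convex hulls are the tangent cones of the dual balls. Hence $A_p=(Df(p)^*)^{-1}$ carries the normal cone at $p$ onto the normal cone at $f(p)$ whenever the former has dimension at least $2$.

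By (T4), it follows that $f(\iota_x(\delta))=\iota_y(\sigma\delta)$ for a curve $\sigma\delta$. We let $f_\delta$ be $A_{\iota_x(\delta)}$ followed by radial projection to $\Sp_y$.

Let $\delta,\beta\in O$ be distinct and disjoint, so that $N\geq4$. The segment $p_t=(1-t)\iota_x(\delta)+t\iota_x(\beta)$ lies in $\iota_x(O)$. For $0<t<1$, the normal cone at $p_t$ is $E=\mathbb R_{\geq0}(F_\delta\cap F_\beta)$, of dimension $N-1$. So $E_t=A_{p_t}E$ is the cone over a face of $\Ba_y$, and it spans a hyperplane $\Pi_t$ depending continuously on $t$.

We claim that $E_t$ is locally constant. Fix $t_0$, and a small open ball $W$ centred in the relative interior of $E_{t_0}$. For $t$ near $t_0$ we have $\Pi_t\cap W\subset E_t$. Choose continuous linear equations $n_t$ for $\Pi_t$. If $\Pi_{t_1}\neq\Pi_{t_0}$ for some $t_1$ near $t_0$, then $\{w\in W\mid n_{t_0}(w)n_{t_1}(w)<0\}$ is open and non-empty. By the intermediate value theorem, each of its points lies in some $E_t$. But flat directions are dense, and they lie in no face of dimension $N-2$. So $\Pi_t=\Pi_{t_0}$ for $t$ near $t_0$. The faces $E_t$ and $E_{t_0}$ then have overlapping relative interiors, so they are equal.

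By continuity, $A_{p_0}E=A_{p_1}E$. This is the cone over a face of dimension $N-2$ contained in $F_{\sigma\delta}\cap F_{\sigma\beta}$. So $\sigma\delta$ and $\sigma\beta$ are disjoint, and the face is this whole intersection. The hypothesis in (b) is symmetric, so the same holds for $f^{-1}$.
\end{proof}

\subsection{Topological and geometric rigidity}
Suppose that $\xi\geq2$. Let $\lambda\in O$ be generic and $R>0$. For every curve $\alpha$ close enough to $\lambda$, the ball of radius $R$ about $\alpha$ in the curve graph lies in $O$. Indeed, if $\alpha_j\to\lambda$ and $\beta_j$ is disjoint from $\alpha_j$, then every limit of $\beta_j$ has zero intersection number with $\lambda$, and so equals $\lambda$.

We use three facts about curve complexes.
\begin{enumerate}[(C1)]
\item The hyperelliptic quotient identifies $\mathcal C(S_{1,2})$ with $\mathcal C(S_{0,5})$. Separating curves correspond to those enclosing one distinguished puncture and one other. Homeomorphisms of $S_{0,5}$ fixing this puncture lift to $S_{1,2}$ \cite{L}.
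\item In complexity two, the embedded $5$-cycles of the curve graph form a single orbit under its automorphisms. Two distinct curves disjoint from $\delta$ lie on such a cycle with $\delta$ exactly when they are Farey neighbours in the complement of $\delta$ \cite{L}.
\item For $S\neq S_{1,2}$, every finite set of curves lies in a finite \emph{rigid} subcomplex $\mathcal X$, meaning that every injective simplicial map $\mathcal X\to\mathcal C(S)$ is induced by an extended mapping class \cite[Theorem~1.1]{AL}.
\end{enumerate}
For a pants decomposition $P$ and $\gamma\in P$, the curve $\gamma$ lies in a one-holed torus or a four-holed sphere bounded by $P\setminus\gamma$. Put $e(P,\gamma)=1$ in the first case and $e(P,\gamma)=2$ in the second.

\begin{lemma}\label{pants}
Suppose that all curves within distance $3$ of $P$ lie in $O$. Then
\[
\frac{\ell_x(\gamma)}{e(P,\gamma)}=\frac{\ell_y(\sigma\gamma)}{e(\sigma P,\sigma\gamma)},
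\]
and $e(P,\gamma)=1$ implies $e(\sigma P,\sigma\gamma)=1$.
\end{lemma}

\begin{proof}
For the equality we use only the curves within distance $2$ of $P$. Let $Q=P\setminus\gamma$, let $W$ be the complexity-one component of its complement, and let $\delta\in Q$ border $W$. The link of $Q\setminus\delta$ is the curve complex of a connected surface of complexity two. By (C2), two Farey neighbours in $W$ lie on a $5$-cycle with $\delta$ in this link.

The image of this cycle lies in the link of $\sigma(Q\setminus\delta)$. That link is therefore not bipartite, so it too comes from a connected surface of complexity two. By (C2) again, $\sigma$ takes Farey neighbours in $W$ to Farey neighbours.

The Farey neighbours $\beta_m$ of $\gamma$ in $W$ form a bi-infinite path. Since $\sigma$ is injective, it maps this path isomorphically onto the one for $\sigma\gamma$. The Dehn twist about $\gamma$ shifts the path by $e(P,\gamma)$. So Proposition~\ref{extraction} gives
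\[
\lim_{m\to\infty}-\frac1m\log\dist(F_{Q\cup\gamma},F_{Q\cup\beta_m})=\frac{\ell_x(\gamma)}{e(P,\gamma)},
\]
and likewise at $y$. These faces are intersections of sets $F_\delta\cap F_\beta$, so the bi-Lipschitz map $f_\delta$ carries them onto the corresponding faces at $y$. This proves the equality.

If $e(P,\gamma)=1$, then $\gamma$ is non-separating. As $\xi\geq2$, it belongs to another pants decomposition $P_1$ with $e(P_1,\gamma)=2$. Comparing the two equalities gives $e(\sigma P_1,\sigma\gamma)=2e(\sigma P,\sigma\gamma)$, which forces $e(\sigma P,\sigma\gamma)=1$.
\end{proof}

\begin{proposition}\label{higher}
Let $\xi\geq2$ and let $\lambda\in O$ be generic. For every curve $\alpha$ close enough to $\lambda$, there is an isometry $\phi\colon(S,x)\to(S',y)$ with $\phi\alpha=\sigma\alpha$.
\end{proposition}

\begin{proof}
The genus of $S$ is the largest number of curves $\gamma$ with $e(P,\gamma)=1$ in a pants decomposition $P$. Some $P$ attaining this number is at bounded distance from $\alpha$. By Lemma~\ref{pants}, the genus of $S'$ is at least that of $S$. Using $f^{-1}$ gives the reverse inequality. The complexities also agree, so we may identify $S'$ with $S$.

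Choose a finite rigid subcomplex $\mathcal X$ containing a curve of each topological type and a set of curves whose lengths determine a point of $\teich(S)$. We also ask that it contain a pants decomposition through each curve of that set. For $S_{1,2}$, take $\mathcal X$ rigid in $\mathcal C(S_{0,5})$ and containing a $5$-cycle. Translate $\mathcal X$ by a mapping class so that it contains $\alpha$. Its diameter is unchanged, so for $\alpha$ close to $\lambda$ a large neighbourhood of $\mathcal X$ lies in $O$.

If $S\neq S_{1,2}$, then $\sigma$ agrees on $\mathcal X$ with an extended mapping class $\phi$. If $S=S_{1,2}$, it agrees with a homeomorphism of $S_{0,5}$. By the last assertion of Lemma~\ref{pants}, $\sigma$ takes separating curves in $\mathcal X$ to separating curves. The $5$-cycle contains two of these, and the pairs of punctures they enclose share only the distinguished one. So the homeomorphism fixes that puncture, and it lifts to some $\phi$ by (C1).

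In both cases $e(\sigma P,\sigma\gamma)=e(P,\gamma)$ for $P\subset\mathcal X$. Lemma~\ref{pants} then gives $\ell_x(\gamma)=\ell_y(\phi\gamma)$ on the determining set. Hence $\phi$ is represented by an isometry.
\end{proof}

\subsection{Complexity one}\label{ss:one}
Here we work on $S_{1,1}$, adapting the Farey argument of \cite[\S6]{DLRT}. Curves are primitive vectors of $\mathbb Z^2$ up to sign, and $\ell_x$ extends to a norm on $\mathbb R^2$ \cite{MR}. We may take $O$ to be an interval. Since $f$ is a homeomorphism of arcs, $\sigma$ is a monotone bijection onto the curves in an interval.

\begin{proposition}\label{one}
If $\xi=1$, then $\sigma$ agrees with an isometry $(S,x)\to(S',y)$ on a non-empty open subinterval of $O$.
\end{proposition}

\begin{proof}
By \cite[Proposition~6.7]{DLRT}, the length of $F_\gamma(x)$ is comparable to $\ell_x(\gamma)^2e^{-\ell_x(\gamma)}$. The maps $f_\gamma$ are uniformly bi-Lipschitz, so
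\begin{equation}\label{eq:bounded}
\ell_y(\sigma\gamma)=\ell_x(\gamma)+O(1).
\end{equation}
Let $\alpha,\beta$ be a basis of $\mathbb Z^2$ whose positive span lies in $O$, with both vectors long. They are then nearly parallel. A supporting functional of the norm at $\alpha$ shows that $\ell_x(p\alpha+q\beta)\geq\ell_x(\alpha)+\frac12\ell_x(\beta)$ for $p,q\geq1$, and symmetrically. By \eqref{eq:bounded}, every curve strictly between $\sigma\alpha$ and $\sigma\beta$ is longer than both.

Hence the triangle with vertices $0,\sigma\alpha,\sigma\beta$ contains no other lattice point, and $\sigma\alpha,\sigma\beta$ is a basis. The same applies to the bases $\alpha,\alpha+\beta$ and $\alpha+\beta,\beta$, so $\sigma(\alpha+\beta)=\sigma\alpha+\sigma\beta$. By induction, $\sigma$ agrees on the positive span with some $\phi\in\mathrm{GL}_2(\mathbb Z)$.

By \eqref{eq:bounded} and homogeneity, $\ell_y\circ\phi=\ell_x$ on this span. The lengths of $\alpha$, $\beta$ and $\alpha+\beta$ determine the metric, so $\phi$ is an isometry.
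\end{proof}

\subsection{Proofs of Theorem~\ref{germ} and Corollary~\ref{geod}}

\begin{proof}[Proof of Theorem~\ref{germ}]
The surfaces are isometric by Lemma~\ref{corr} and Propositions~\ref{higher} and~\ref{one}.

In case (b), let $\mathcal I$ be the finite set of linear maps $T_x^*\teich(S)\to T_y^*\teich(S')$ induced by isometries. The same propositions show that $f(p)\in\mathcal Ip$ for a dense set of $p\in V$, hence for all $p\in V$. The closed sets $V_L=\{p\in V\mid f(p)=Lp\}$, $L\in\mathcal I$, cover $V$, so the union of their interiors is dense.

At a point $\iota_x(\gamma)$ interior to $V_L$, the tangent cone of $\Sp_x^*$ spans the cotangent space, so $Df=L$ there. These points are dense in $V$. By continuity, $Df$ takes its values on $V$ in $\mathcal I$. Since $V$ is connected, $Df$ is a constant $L$ on $V$. So only $V_L$ has interior, and $V_L=V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{geod}]
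Call a non-zero tangent vector \emph{flat} if it is a positive multiple of a flat point. We claim that $v$ is flat if and only if it has a neighbourhood $\mathcal U$ in $T\teich(S)$ such that every $C^1$ path with velocities in $\mathcal U$ is a geodesic.

Let $v$ be interior to the cone over $F_\gamma(x)$. Then it is interior to the cone spanned by finitely many $v_\Lambda(x)$ with $\Lambda\supset\gamma$. Each of these depends continuously on $x$, as one sees in shear coordinates \cite{Bo}. So the norm equals $d\log\ell_\gamma$ on a neighbourhood $\mathcal U$ of $v$. The length of a path with velocities in $\mathcal U$ is the increase of $\log\ell_\gamma$, which is at most the distance between its endpoints. Such a path is a geodesic.

Conversely, suppose $\mathcal U$ exists, and let $w_0,w_1\in T_x\teich(S)$ be near $v$. In a chart, take the path from $x$ with velocity $w_{t/\epsilon}$ at time $t\in[0,\epsilon]$, where $w_r=(1-r)w_0+rw_1$. It is a geodesic for small $\epsilon$. Dividing its length by $\epsilon$ and letting $\epsilon\to0$ gives $\int_0^1\|w_r\|_{\mathrm{Th}}\,dr=\|w_{1/2}\|_{\mathrm{Th}}$. By convexity the norm is affine on $[w_0,w_1]$. So it is affine near $v$, and $v$ is flat.

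Under either hypothesis, therefore, $df$ and its inverse preserve flat vectors. Composing $df_x$ with radial projection gives a map $\Sp_x\to\Sp_{f(x)}$ as in Theorem~\ref{germ}(a). Hence $f(x)$ lies in the orbit of $x$ under the extended mapping class group, for every $x$.

By proper discontinuity, the domain is a locally finite union of closed sets $\{f=\phi\}$. The union of their interiors is dense. By continuity, at each point $f$ has the $1$-jet of some $\phi$. Mapping classes are isometries of the Weil--Petersson metric, so two which act differently have different $1$-jets at every point. By connectedness, $f$ equals a single $\phi$.
\end{proof}

\subsection{Further questions}
The following remain open to us.

\begin{question}
Is the exponent $e^{-\dth(y,x)}$ in Theorem~\ref{main} always attained? Our map misses it by a power of a logarithm. What replaces the distance formula for $S_{1,1}$, $S_{0,4}$ and $S_{1,2}$, where a facet-preserving homeomorphism need not come from a mapping class?
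\end{question}

\begin{question}
Is every linear isometric embedding $T_x\teich(S)\to T_y\teich(S')$ induced by a covering of hyperbolic orbifolds? Our arguments use equality of dimensions to send facets to facets, and they do not decide this.
\end{question}

\begin{thebibliography}{HOPP}

\bibitem[AL]{AL} J. Aramayona and C. J. Leininger, \emph{Exhausting curve complexes by finite rigid sets}, Pacific J. Math. 282 (2016).

\bibitem[BOP]{BOP} A. Bar-Natan, K. Ohshika and A. Papadopoulos, \emph{Convex structures of the unit tangent spheres in Teichm\"uller space}, arXiv:2503.20404.

\bibitem[BS]{BS} J. S. Birman and C. Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology 24 (1985).

\bibitem[Bo]{Bo} F. Bonahon, \emph{Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form}, Ann. Fac. Sci. Toulouse Math. 5 (1996).

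\bibitem[DLRT]{DLRT} D. Dumas, A. Lenzhen, K. Rafi and J. Tao, \emph{Coarse and fine geometry of the Thurston metric}, Forum Math. Sigma 8 (2020).

\bibitem[G]{G} F. Gu\'eritaud, \emph{Lengthening deformations of singular hyperbolic tori}, Ann. Fac. Sci. Toulouse Math. 24 (2015).

\bibitem[HOPP]{HOPP} Y. Huang, K. Ohshika, H. Pan and A. Papadopoulos, \emph{The earthquake metric on Teichm\"uller space}, arXiv:2404.19515.

\bibitem[HOP]{HOP} Y. Huang, K. Ohshika and A. Papadopoulos, \emph{The infinitesimal and global Thurston geometry of Teichm\"uller space}, arXiv:2111.13381.

\bibitem[I]{I} N. V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Int. Math. Res. Not. (1997).

\bibitem[K]{K} M. Korkmaz, \emph{Automorphisms of complexes of curves on punctured spheres and on punctured tori}, Topology Appl. 95 (1999).

\bibitem[L]{L} F. Luo, \emph{Automorphisms of the complex of curves}, Topology 39 (2000).

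\bibitem[MR]{MR} G. McShane and I. Rivin, \emph{A norm on homology of surfaces and counting simple geodesics}, Int. Math. Res. Not. (1995).

\bibitem[OP]{OP} K. Ohshika and A. Papadopoulos, \emph{The combinatorial structure of the unit tangent spheres and cotangent spheres of Teichm\"uller space with Thurston's Finsler metric}, arXiv:2605.26777.

\bibitem[P]{P} H. Pan, \emph{Local rigidity of Teichm\"uller space with the Thurston metric}, arXiv:2005.11762.

\bibitem[PH]{PH} R. C. Penner with J. L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Studies 125, Princeton University Press, 1992.

\bibitem[Sch]{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[Th]{Th} W. P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\end{thebibliography}

\end{document}
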